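\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{de}[theo]{Definition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the spectral theorems for random walks\\ on mapping class groups and $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmani and Horbez proved that, along a nonelementary random walk on a mapping class group or on $\Out(F_N)$, the stretching factor grows at the exponential rate given by the Lyapunov exponent. We give a short proof, common to both groups and valid under a finite first moment. It uses no curve complex or free factor complex, no contraction property of geodesics, and no pivoting. The main point is that a long segment, in the hyperbolic plane or in a Cayley tree, contains many disjoint copies of one of finitely many short segments. This reduces the study of all powers of a random product to Azuma's inequality and a union bound.
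\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The norm of a product of independent, identically distributed matrices has a deterministic exponential growth rate, by the theorem of Furstenberg and Kesten \cite{FK60}. The spectral radius is harder to control, because it is not submultiplicative. That it grows at the same rate, under suitable hypotheses, is due to Guivarc'h \cite{Gui90}; see also Aoun--Sert \cite{AS21}. Dahmani and Horbez \cite{DH18} found the analogues of this result for mapping class groups and for $\Out(F_N)$. This paper gives a new proof of their two theorems.

\paragraph*{Mapping class groups.} Let $S$ be a closed, connected, oriented, hyperbolic surface. A probability measure $\mu$ on $\Mod(S)$ defines a random walk $\Phi_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. Call two group elements \emph{independent} if they have no common nontrivial power. Call $\mu$ \emph{nonelementary} if the semigroup generated by its support contains two independent pseudo-Anosov elements.

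Suppose that $\mu$ is nonelementary and has finite first moment for the Teichm\"uller metric, and let $L$ be the drift of the walk in that metric. Karlsson \cite{Kar14} showed that for every essential simple closed curve $c$, the length of $\Phi_n^{-1}(c)$ is almost surely $e^{Ln+o(n)}$. For this reason $L$ is called the \emph{Lyapunov exponent}. We write $\lambda$ for the stretching factor.

\begin{theo}\label{mod}
Let $\mu$ be a nonelementary probability measure on $\Mod(S)$ with finite first moment for the Teichm\"uller metric, and let $L$ be its Lyapunov exponent. Then almost surely
$$\lim_{n\to\infty}\frac1n\log\lambda(\Phi_n)=L.$$
\end{theo}

\paragraph*{$\Out(F_N)$.} Let $N\ge2$. Nonelementary measures on $\Out(F_N)$ are defined in the same way, with fully irreducible elements in the role of pseudo-Anosov ones. The Lyapunov exponent is now the drift for the Lipschitz metric on outer space. Horbez \cite{Hor16} showed that it is the growth rate of every primitive conjugacy class under $\Phi_n^{-1}$.

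\begin{theo}\label{out}
Let $\mu$ be a nonelementary probability measure on $\Out(F_N)$ with finite first moment for the Lipschitz metric, and let $L$ be its Lyapunov exponent. Then almost surely
$$\lim_{n\to\infty}\frac1n\log\lambda(\Phi_n^{-1})=L.$$
\end{theo}

In both settings, $\Phi_n$ is known to be almost surely pseudo-Anosov or fully irreducible for all large $n$ (see \cite{MT18} for finite support and \cite{BCK} in general). Our argument does not use this fact: we extend $\lambda$ to the whole group and prove the theorems for the extension.

The statements above are not new. Dahmani and Horbez proved them for finitely supported measures, and observed that a second moment suffices and that a first moment gives the limsup. They work in the curve complex or the free factor complex, and lift their estimates by showing that typical Teichm\"uller geodesics and folding lines have contracting subsegments. The first moment case is due to Baik--Choi--Kim \cite{BCK} for $\Mod(S)$, by pivoting and fellow travelling of Teichm\"uller geodesics, and to Choi \cite{ChoII,ChoIII} for $\Out(F_N)$. Choi's proof, which covers both groups, combines contracting axes, Schottky sets and Gou\"ezel's pivotal times \cite{Gou22}. It also gives finer estimates that we do not recover.

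The proof below needs none of these tools. Its geometric inputs are deterministic: the Morse lemma and bounded cancellation, continuity of the intersection form, and the known dynamics of a single pseudo-Anosov or fully irreducible element. Its probabilistic inputs are the ergodic theorems and Azuma's inequality.

\paragraph*{Strategy of proofs.} To bound the stretching factor of a product $g_n\cdots g_1$ from below, we repeat $g_1,\dots,g_n$ periodically and look for a segment that grows fast forever. Any $n$ consecutive terms of the periodic sequence are independent, so a law of large numbers is available for one period. After that, the current segment depends on the increments that are about to act on it.

We remove this dependence as follows. A long segment $w$ contains a number of disjoint copies, proportional to its length, of some segment $\pi(w)$ from a fixed finite list. Following $\pi(w)$ instead of $w$ costs only a constant factor, and a union bound handles all members of the list and all starting times. The one obstacle is that $\pi(w)$ may shrink. When it does, we return to the current image of $w$ and choose again. Each failed attempt makes negative progress, so the law of large numbers forces the failures to stop early.

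Several ingredients are borrowed. Segments are encoded by boxes of geodesics, as in Bonahon's theory of currents \cite{Bon88}. The stationary measure argument in Proposition \ref{expand} is that of Furstenberg and Kifer \cite{FKi83}. Martingale deviation bounds for cocycles are used by Benoist and Quint \cite{BQ16}, whose method Horbez \cite{Hor18} applied to these groups. Averaging a Lyapunov function over several steps is a standard device for Markov chains. Retrying after each failure is the restart argument of oriented percolation \cite{Dur84}.

\paragraph*{Structure of the paper.} Section \ref{s1} introduces the notation and boxes. Section \ref{s2} derives the spectral theorem from three deterministic properties. These are checked for $\Mod(S)$ in Section \ref{s3} and for $\Out(F_N)$ in Section \ref{s4}.

\section{Background and notations}\label{s1}

We treat two cases together. A \emph{line} is a bi-infinite geodesic.
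\begin{itemize}
\item In the \emph{surface case}, $\Gamma=\pi_1(S)$ acts on the hyperbolic plane $X=\widetilde S$, the group $G$ is $\Mod(S)\subset\Out(\Gamma)$, and $\overline Y$ is Thurston's compactification of Teichm\"uller space. We let $\Lambda$ be the set of all lines in $X$.
\item In the \emph{free case}, $\Gamma=F_N$ acts on its Cayley tree $X$ for some basis, $G=\Out(F_N)$, and $\overline Y$ is compactified outer space. We let $\Lambda$ be the closure of the set of axes of primitive elements.
\end{itemize}
Automorphisms of $\Gamma$ act on $\partial X$ by homeomorphisms, hence on lines, and they preserve $\Lambda$.

\subsection{Lengths and random walks}

Let $\ell(\gamma)$ be the translation length of $\gamma\in\Gamma$ in $X$. For $g\in G$, set
$$\|g\|:=\sup_{\gamma\ne1}\frac{\ell(g\gamma)}{\ell(\gamma)},\qquad\lambda(g):=\lim_{p\to\infty}\|g^p\|^{1/p}.$$
The function $\|\cdot\|$ is submultiplicative and at least $1$, so $1\le\lambda(g)\le\|g\|$. We recall in Sections \ref{s3} and \ref{s4} why $\lambda$ extends the usual stretching factor.

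Put $g_i:=s_i^{-1}$ and $\Psi_n:=g_n\cdots g_1=\Phi_n^{-1}$. We assume that
\begin{equation}\label{moment}
\E\log\|g_1\|<\infty\quad\text{and}\quad\E\log\|g_1^{-1}\|<\infty.
\end{equation}
By Kingman's theorem, $\frac1n\log\|\Psi_n\|$ converges almost surely to a constant. We denote this constant by $L$, and will identify it with the drift at the end.

\subsection{Currents and north-south dynamics}

A \emph{current} is a $\Gamma$-invariant Radon measure on the space of unoriented lines. We use the following standard facts; see \cite{Bon88} in the surface case and \cite{Kap06,KL09} in the free case.

The group $G$ acts linearly and continuously on currents. Each nontrivial conjugacy class defines a current, and the multiples of these are dense. The length $\ell$ extends to a continuous linear function, positive on nonzero currents, and the set $\{\ell=1\}$ is compact. We denote by $\K$ the nonempty compact set of currents of length $1$ that are supported in $\Lambda$.

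A point of $\overline Y$ is the projective class $[T]$ of a length function on $\Gamma$, and $G$ acts on length functions on the right. Evaluation extends to a jointly continuous pairing $\langle T,\eta\rangle\ge0$ between these length functions and currents. It is homogeneous in each variable and satisfies $\langle Tg,\eta\rangle=\langle T,g\eta\rangle$ and $\langle X,\eta\rangle=\ell(\eta)$.

A pseudo-Anosov or fully irreducible element $f$ fixes exactly two points $[T_f^+]$ and $[T_f^-]$ of $\overline Y$, and $[Tf^{\pm k}]\to[T_f^\pm]$ as $k\to+\infty$ whenever $[T]\ne[T_f^\mp]$ \cite{FLP79,LL03}. These two points have virtually cyclic stabilizers \cite{Iva92,BFH97}, so independent elements have no fixed point in common.

\subsection{Boxes}

Automorphisms act on segments of $X$ only coarsely. We therefore replace a segment by the two sets of boundary points that lie beyond its ends.

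A \emph{side} is a nondegenerate closed arc of the circle $\partial X$ in the surface case, and a nonempty clopen subset of $\partial X$ in the free case. The \emph{hull} $\widehat A$ of a side $A$ is the union of the lines with both ends in $A$. It is a half-plane or a subtree.

\begin{de}\textbf{(Boxes)}
A \emph{box} is a pair $u=(A,B)$ of disjoint sides that are joined by some line of $\Lambda$. Its \emph{length} is $|u|:=d(\widehat A,\widehat B)$. A shortest segment $[x,y]$ from $\widehat A$ to $\widehat B$ is its \emph{bridge}.
\end{de}

The group $G$ acts on $\Gamma$-orbits of boxes, and length is constant on these orbits. We usually identify a box with its orbit.

We say that boxes $u_i=(A_i,B_i)$, $1\le i\le r$, are \emph{in series inside} $u=(A,B)$ if $A\subset A_i$ and $B\subset B_i$ for all $i$, and if for $i<j$ the sides $A_j$ and $B_i$ intersect and together cover $\partial X$.

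\begin{lemma}\label{series}
If $u_1,\dots,u_r$ are in series inside $u$, then $|gu|\ge\sum_i|gu_i|$ for all $g\in G$.
\end{lemma}

\begin{proof}
Automorphisms preserve the hypothesis, so we may take $g=1$. For $i<j$ we have $\widehat A_j\cup\widehat B_i=X$. This is clear for half-planes. In a tree, an edge outside both hulls would have all of $A_j$ beyond one of its endpoints, and likewise for $B_i$. The endpoint would be the same, because $A_j$ meets $B_i$, so the two sides would not cover $\partial X$.

The sets $X\smallsetminus(\widehat A_i\cup\widehat B_i)$ are therefore pairwise disjoint. The bridge of $u$ runs from $\widehat A_i$ to $\widehat B_i$, so it spends length at least $|u_i|$ in the $i$-th of these sets.
\end{proof}

\begin{lemma}\textbf{(Subdivision)}\label{subdiv}
For every integer $R\ge1$ there are a finite set $W$ of boxes of length $R$, a constant $c>0$, and a map $\pi$ from boxes to $W$, such that for every box $w$ and every $g\in G$,
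$$|gw|\ge\lfloor c|w|\rfloor\cdot|g\,\pi(w)|.$$
\end{lemma}

\begin{proof}
For a segment $I=[x,y]$ (an edge path in the free case), let $u(I)$ be the pair formed by the sets of boundary points that project to $x$ and to $y$ on $I$. There is a finite nonempty set $W$ of boxes of length $R$ with this property: whenever $u(I)$ is a box of length $R+1$, its sides are contained in those of a $\Gamma$-translate of a member of $W$. In the tree, this holds because there are finitely many orbits of edge paths of length $R+1$. In the plane, the box of the middle subsegment of length $R$ works for all segments near $I$, and the segments of length $R+1$ form a compact set modulo $\Gamma$.

Given $w$, lay $r=\lfloor|w|/(R+1)\rfloor$ consecutive segments $I_i$ of length $R+1$ along its bridge. The $u(I_i)$ are boxes in series inside $w$. They remain so when we enlarge their sides to obtain translates of members of $W$. Some member of $W$, which we call $\pi(w)$, is used at least $r/\#W$ times. Lemma \ref{series} gives the result with $1/c=(R+1)\#W$.
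\end{proof}

\begin{lemma}\label{morse}
For all $g\in G$ and $D>0$ there is a constant $C_{g,D}$ such that the following holds. If $u$ is a box with $|u|\ge1$ and bridge $[x,y]$, and if $\gamma\in\Gamma$ satisfies $d(\gamma x,y)\le D$, then $|gu|\ge\ell(g\gamma)-C_{g,D}$.
\end{lemma}

\begin{proof}
Let $\phi$ be an automorphism representing $g$, and let $\theta$ be a $\phi$-equivariant quasi-isometry of $X$. All bounds below depend only on $\theta$ and $D$. Write $u=(A,B)$. By the Morse lemma, $\theta$ maps each line to within bounded Hausdorff distance of its $\phi$-image. So the ends of the bridge of $\phi u$ are at bounded distance from $\theta p$ and $\theta q$, for some $p\in\widehat A$ and $q\in\widehat B$.

Since $|u|\ge1$, the segment $[p,q]$ passes at bounded distance from $x$ and $y$. By the Morse lemma again, $[\theta p,\theta q]$ passes at bounded distance from $\theta x$ and $\theta y$. Hence, up to bounded additive errors,
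$$|gu|\ge d(\theta p,\theta q)\ge d(\theta x,\theta y)\ge d(\theta x,\phi(\gamma)\theta x)\ge\ell(g\gamma).\qedhere$$
\end{proof}

\section{Stretching factors of random elements: abstract setting}\label{s2}

The rest of the geometry enters through three properties.

\begin{itemize}
\item[(P1)] \textbf{(Lipschitz bound)} There is $C\ge1$ such that $1+|gu|\le C\|g\|(1+|u|)$ for all $g\in G$ and all boxes $u$.
\item[(P2)] \textbf{(Closing)} There is $D>0$ such that each box $u$ with $|u|\ge1$ and bridge $[x,y]$ can be assigned an element $\gamma_u\in\Gamma$ with $d(\gamma_ux,y)\le D$ and $\ell(\gamma_u)\ge|u|$. Moreover, every accumulation point of the currents $\gamma_u/\ell(\gamma_u)$ as $|u|\to\infty$ lies in $\K$.
\item[(P3)] \textbf{(Transversality)} If $f_1,f_2$ are independent pseudo-Anosov or fully irreducible elements, then $\langle T_{f_1}^+,\eta\rangle+\langle T_{f_2}^+,\eta\rangle>0$ for all $\eta\in\K$.
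\end{itemize}

\begin{theo}\label{gen}
Assume \emph{(P1)--(P3)}, and let $\mu$ be a nonelementary probability measure on $G$ satisfying \eqref{moment}. Then $\frac1n\log\lambda(\Psi_n)\to L$ almost surely.
\end{theo}

We keep these hypotheses for the whole section. Put $h(u):=\log(1+|u|)$ and $b(g):=\log(C\|g\|\,\|g^{-1}\|)$. By (P1) and \eqref{moment},
\begin{equation}\label{lip}
|h(gu)-h(u)|\le b(g)\quad\text{and}\quad\E\,b(g_1)<\infty.
\end{equation}

\subsection{Long boxes expand on average.}

\begin{prop}\label{expand}
For every $a<L$ there are $m\ge1$ and $R_0>0$ such that $\E\,h(\Psi_mu)\ge h(u)+ma$ for all boxes $u$ with $|u|\ge R_0$.
\end{prop}

\begin{proof}
The semigroup $H$ generated by the support of the law of $g_1$ contains independent pseudo-Anosov or fully irreducible elements $f_1,f_2$.

\step{Step 1: For each $\eta\in\K$ there are a finite set $\Sigma\subset H$ and $\delta>0$ such that $\max_{f\in\Sigma}\ell(gf\eta)\ge\delta\|g\|$ for all $g\in G$.}

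By (P3) we may assume that $\langle T_{f_1}^+,\eta\rangle>0$. If $[T]\ne[T_{f_1}^-]$, then $[Tf_1^k]\to[T_{f_1}^+]$, so $\langle T,f_1^k\eta\rangle>0$ for large $k$. If $[T]=[T_{f_1}^-]$, then the same argument applies to $Tf_2$. So for every $[T]\in\overline Y$ there is $f\in H$ with $\langle T,f\eta\rangle>0$.

Normalize each $T$ so that its maximum on $\{\ell=1\}$ equals $1$. By compactness of $\overline Y$, there are a finite set $\Sigma\subset H$ and $\delta>0$ with $\max_{f\in\Sigma}\langle T,f\eta\rangle\ge\delta$ for all normalized $T$. Now take $T=Xg/\|g\|$.

\step{Step 2: There is $m$ such that $\E\log\ell(\Psi_m\eta)>ma$ for all $\eta\in\K$.}

Let $G$ act on $\K$ by $g\cdot\eta:=g\eta/\ell(g\eta)$. The function $\varphi(\eta):=\E\log\ell(g_1\eta)$ is continuous on $\K$ by dominated convergence, and
$$\E\log\ell(\Psi_m\eta)=\sum_{j=0}^{m-1}\E\,\varphi(\Psi_j\cdot\eta).$$
Suppose that for every $m$ the claim fails at some $\eta_m$. Average the laws of $\Psi_j\cdot\eta_m$ over $0\le j<m$, and take a limit point as $m\to\infty$. This gives a stationary probability measure $\nu$ on $\K$ with $\int\varphi\,d\nu\le a$. After passing to an ergodic component, we may assume that $\nu$ is ergodic.

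By Birkhoff's theorem, $\nu$-almost every $\eta$ has the property that $\frac1n\log\ell(\Psi_n\eta)\to\int\varphi\,d\nu$ almost surely. Stationarity gives $f_*\nu\ll\nu$ for all $f\in H$. So there is $\eta$ such that every $f\cdot\eta$ with $f\in H$ has this property. Step 1, applied with $g=\Psi_n$, then gives $L\le\int\varphi\,d\nu\le a$, a contradiction.

\step{Step 3: From currents to boxes.}

Fix $m$ as in Step 2. If no $R_0$ works, there are boxes $u_i$ with $|u_i|\to\infty$ and $\E\,h(\Psi_mu_i)-h(u_i)<ma$. By (P2) we may assume that $\gamma_{u_i}/\ell(\gamma_{u_i})$ converges to some $\eta\in\K$. Since $|u_i|\le\ell(\gamma_{u_i})$, Lemma \ref{morse} gives
$$\liminf_{i\to\infty}\big(h(gu_i)-h(u_i)\big)\ge\log\ell(g\eta)\qquad\text{for all }g\in G.$$
Fatou's lemma applies by \eqref{lip}, and yields $\E\log\ell(\Psi_m\eta)\le ma$. This contradicts Step 2.
\end{proof}

\subsection{Iterating a random product}

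\begin{proof}[Proof of Theorem \ref{gen}]
Since $1\le\lambda(\Psi_n)\le\|\Psi_n\|$, only the lower bound needs proof, and we may assume that $L>0$. Fix $0<a<L$ and $0<\epsilon<a/5$. It suffices to show that almost surely $\log\lambda(\Psi_n)\ge(a-5\epsilon)n$ for all large $n$.

\step{Step 1: A function with positive drift.}

Take $m$ and $R_0$ from Proposition \ref{expand}, and set
$$V(u):=\frac1m\sum_{j=0}^{m-1}\E\,h(\Psi_ju)-C_0,$$
where $C_0$ is a constant. By \eqref{lip}, the difference $h-V$ is bounded. Choose $C_0$ so large that $V\le h$ and that $V(u)\ge0$ implies $|u|\ge R_0$. Call $u$ \emph{long} if $V(u)\ge0$. By telescoping,
\begin{equation}\label{drift}
\E\,V(g_1u)-V(u)=\tfrac1m\big(\E\,h(\Psi_mu)-h(u)\big)\ge a\qquad\text{for every long box }u.
\end{equation}
Also $|V(gu)-V(u)|\le b'(g):=b(g)+\sup(h-V)$ for all $u$, and $b'(g_1)$ is integrable. Choose an integer $R\ge1$ such that all boxes of length $R$ are long, and take $W$, $c$ and $\pi$ from Lemma \ref{subdiv}.

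\step{Step 2: Probes.}

Fix $n$. Let $(\bar g_t)_{t\in\mathbb Z}$ be the $n$-periodic sequence that extends $g_1,\dots,g_n$, and put $\Psi_{k,t}:=\bar g_t\cdots\bar g_{k+1}$ for $k\le t$. Given $(k,u)\in\mathbb Z\times W$, let $j:=k+\lceil n/4\rceil$. The \emph{probe} of $(k,u)$ is the sequence of long boxes $(v_t)_{j\le t\le k+n}$ defined by $v_j:=\pi(\Psi_{k,j}u)$ and
$$v_t:=\begin{cases}\bar g_tv_{t-1}&\text{if this box is long,}\\ \pi(\Psi_{k,t}u)&\text{otherwise.}\end{cases}$$
The time $j$, and the times at which the second case occurs, are called \emph{restarts}. For $j<t\le k+n$, put
$$\xi_t:=V(\bar g_tv_{t-1})-V(v_{t-1}).$$
The elements $\bar g_{k+1},\dots,\bar g_{k+n}$ are independent, and $v_{t-1}$ is a function of $\bar g_{k+1},\dots,\bar g_{t-1}$. So by \eqref{drift}, the conditional expectation of $\xi_t$ given these earlier elements is at least $a$. Moreover $|\xi_t|\le b'(\bar g_t)$.

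\step{Step 3: Almost surely, for all large $n$, every probe satisfies}
\begin{equation}\label{lln}
\sum_{t_1<t\le t_2}\xi_t\ \ge\ a(t_2-t_1)-\epsilon n\qquad\text{whenever }j\le t_1\le t_2\le k+n.
\end{equation}

Choose $M>0$ with $\E[b'(g_1)\mathbf 1_{b'(g_1)>M}]<\epsilon/4$, and put $\xi'_t:=\xi_t\mathbf 1_{b'(\bar g_t)\le M}$. These variables are bounded by $M$ and have conditional expectations at least $a-\epsilon/4$. By Azuma's inequality,
$$\mathbb P\Big(\sum_{t_1<t\le t_2}\xi'_t<a(t_2-t_1)-\frac{\epsilon n}2\Big)\le\exp\Big(-\frac{\epsilon^2n}{128M^2}\Big).$$
Up to shifting time by multiples of $n$, there are at most $n^3\#W$ choices of $(k,u,t_1,t_2)$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $n$. Finally, the truncation error of every probe is bounded by the same quantity:
$$\sum_t|\xi_t-\xi'_t|\le\sum_{t=1}^nb'(g_t)\mathbf 1_{b'(g_t)>M}.$$
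By the strong law of large numbers, this is almost surely at most $\epsilon n/2$ for large $n$. This proves \eqref{lln}.

\medskip
The rest of the proof is deterministic. We fix a large $n\ge20$ for which \eqref{lln} holds.

\step{Step 4: Restarts stop early.}

Let $k'$ be the last restart of the probe of $(k,u)$, and let $u':=v_{k'}=\pi(\Psi_{k,k'}u)\in W$. If $t_1<t_2$ are consecutive restarts, then
$$\sum_{t_1<t\le t_2}\xi_t=V(\bar g_{t_2}v_{t_2-1})-V(v_{t_1})<0,$$
because the second box is long and the first is not. Hence $\sum_{j<t\le k'}\xi_t\le0$, and \eqref{lln} gives $k'-j\le\epsilon n/a\le n/5$. Therefore
\begin{equation}\label{early}
n/4\le k'-k\le n/2.
\end{equation}
From time $k'$ on we have $v_t=\Psi_{k',t}u'$, and the sum in \eqref{lln} telescopes. Since $h\ge V$ and $V(u')\ge0$, we obtain
\begin{equation}\label{grow}
h(\Psi_{k',t}u')\ge a(t-k')-\epsilon n\qquad\text{for }k'\le t\le k'+n/2.
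\end{equation}

\step{Step 5: End of the proof.}

Start from $k_0=0$ and any $u_0\in W$, and iterate the map $(k,u)\mapsto(k',u')$ to obtain pairs $(k_i,u_i)$. Put $w_i:=\Psi_{k_i,k_{i+1}}u_i$, so that $u_{i+1}=\pi(w_i)$. For $i\ge1$, the pair $(k_i,u_i)$ satisfies \eqref{grow}. Together with \eqref{early}, this gives $h(w_i)\ge(a-4\epsilon)(k_{i+1}-k_i)$. As $k_{i+1}-k_i\ge n/4$, it follows that
$$\lfloor c|w_i|\rfloor\ge e^{(a-5\epsilon)(k_{i+1}-k_i)},$$
provided $n$ exceeds a threshold depending only on $a,c,\epsilon$. For $1\le i<p$, apply Lemma \ref{subdiv} to $w_i$ with $g=\Psi_{k_{i+1},k_p}$:
$$|\Psi_{k_i,k_p}u_i|\ge e^{(a-5\epsilon)(k_{i+1}-k_i)}\,|\Psi_{k_{i+1},k_p}u_{i+1}|.$$
Chaining these inequalities, and using $|u_p|=R\ge1$ and then (P1), we get
$$e^{(a-5\epsilon)(k_p-k_1)}\le|\Psi_{k_1,k_p}u_1|\le C(1+R)\,\|\Psi_{k_1,k_p}\|.$$
Write $k_p=qn+r$ with $0\le r<n$. By periodicity, $\Psi_{k_1,k_p}=\Psi_r\Psi_n^q\Psi_{k_1}^{-1}$. So the right-hand side is at most $\|\Psi_n^q\|$ times a constant independent of $p$. Taking $q$-th roots and letting $p\to\infty$ gives $\log\lambda(\Psi_n)\ge(a-5\epsilon)n$.
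\end{proof}

\section{Spectral theorem for random walks on $\Mod(S)$}\label{s3}

\subsection{Boxes in the hyperbolic plane can be closed up.}

\begin{lemma}\label{close}
In the surface case, there is $D>0$ such that for every box $u$ with bridge $[x,y]$, some $\gamma\in\Gamma$ satisfies $d(\gamma x,y)\le D$ and $|gu|\le\ell(g\gamma)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $\Omega\subset X$ be a compact set whose translates cover $X$. Consider the compact set of pairs $(A',B')$ of sides, not necessarily disjoint, whose hulls are bounded by lines meeting $\Omega$. For each such pair, there is $\sigma\in\Gamma$ such that the interiors of $\sigma A'$ and $B'$ cover $\partial X$. Indeed, take a large power of an element whose repelling point is interior to $A'$ and whose attracting point is interior to $B'$. The condition is open, so $\sigma$ can always be chosen in a fixed finite set $\Sigma$.

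Let $u=(A,B)$, and choose $\alpha,\beta\in\Gamma$ with $x\in\alpha\Omega$ and $y\in\beta\Omega$. Take $\sigma\in\Sigma$ for the pair $(\alpha^{-1}A,\beta^{-1}B)$, and let $\gamma:=\beta\sigma\alpha^{-1}$. Then $d(\gamma x,y)\le D:=\mathrm{diam}(\Omega\cup\Sigma\Omega)$, and $\gamma A\cup B=\partial X$.

This last relation implies that $A\subset\gamma A$ and $\gamma B\subset B$, and hence that $u,\gamma u,\dots,\gamma^{p-1}u$ are in series inside $(A,\gamma^{p-1}B)$. By Lemma \ref{series}, $p|u|\le d(x,\gamma^{p-1}y)$ for all $p$, so $|u|\le\ell(\gamma)$. The relation $\gamma A\cup B=\partial X$ is preserved by automorphisms, so the same argument gives $|gu|\le\ell(g\gamma)$.
\end{proof}

\subsection{End of the proof of the spectral theorem}

\begin{proof}[Proof of Theorem \ref{mod}]
Lemma \ref{close} gives $|gu|\le\|g\|\ell(\gamma)\le\|g\|(|u|+D)$, which proves (P1). It also proves (P2), since $\K$ contains all currents of length $1$.

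For (P3), recall that $T_{f_1}^+$ and $T_{f_2}^+$ are projectively distinct, arational and uniquely ergodic foliations \cite{FLP79}. They are therefore the horizontal and vertical foliations of a singular flat metric on $S$ \cite{GM91}. The flat length of a closed geodesic $\gamma$ is at most $\langle T_{f_1}^+,\gamma\rangle+\langle T_{f_2}^+,\gamma\rangle$. It is at least a fixed positive multiple of $\ell(\gamma)$, because the flat and hyperbolic metrics on $\widetilde S$ are quasi-isometric. The resulting inequality extends to all currents by density, which proves (P3).

On the thick part of Teichm\"uller space, the Lipschitz metric and the Teichm\"uller metric $d_{\mathcal T}$ differ by a bounded additive error \cite{CR07}. Thus $\log\|g^{\pm1}\|=d_{\mathcal T}(X,gX)+O(1)$ for $g\in G$. It follows that \eqref{moment} holds, that $L$ is the Teichm\"uller drift, and that $\log\lambda(g)=\log\lambda(g^{-1})$ is the stable translation length of $g$ for $d_{\mathcal T}$. For pseudo-Anosov $g$, this is the logarithm of the stretching factor. Theorem \ref{gen} concludes the proof.
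\end{proof}

\section{Spectral theorem for random walks on $\Out(F_N)$}\label{s4}

\subsection{Background on $\Out(F_N)$}

Let $\phi$ be an automorphism representing $g\in G$. There is a $\phi$-equivariant $\|g\|$-Lipschitz map $\theta:X\to X$ \cite{FM11}. The bounded cancellation lemma \cite[Lemma 3.1]{BFH97} states that the $\theta$-image of a segment lies within distance $\mathrm{Lip}(\theta)\,\mathrm{vol}(X/\Gamma)\le N\|g\|$ of the segment joining the images of its endpoints.

We will also use the description of the currents that have zero intersection with the fixed trees of a single automorphism.

\begin{theo}[Kapovich--Lustig {\cite[Theorem 1.3]{KL10}}, Uyanik {\cite[Theorem 4.6]{Uya15}}]\label{dual}
Let $f\in\Out(F_N)$ be fully irreducible. There are nonzero currents $\eta^\pm$ and numbers $\lambda_\pm>1$, with $f^{\pm1}\eta^\pm=\lambda_\pm\eta^\pm$, such that the following holds.
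\begin{itemize}
\item If $f$ is atoroidal, the currents $\eta$ with $\langle T_f^\pm,\eta\rangle=0$ are the multiples of $\eta^\mp$.
\item Otherwise $f$ is induced by a homeomorphism of a compact surface with one boundary curve $\beta$ \cite{BH92}, and these currents are the nonnegative combinations of $\eta^\mp$ and $\beta$.
\end{itemize}
\end{theo}

In the second case, \emph{the axis of $\beta$ is not in $\Lambda$}. To see this, choose a basis in which $\beta$ is $[a_1,a_2]\cdots[a_{N-1},a_N]$ or $a_1^2\cdots a_N^2$. Its Whitehead graph is then a cycle through all $2N$ vertices. By Whitehead's lemma, the graph of a primitive element is disconnected or has a cut vertex \cite{Sta99}. So the word $\beta^2$ cannot be read on the axis of a primitive element.

\subsection{End of the proof of the spectral theorem}

\begin{proof}[Proof of Theorem \ref{out}]
By bounded cancellation, $\theta$ maps the hull of a side $A$ into the $N\|g\|$-neighbourhood of the hull of $\phi A$. Applying $\theta$ to a bridge gives $|gu|\le\|g\|(|u|+2N)$, which proves (P1).

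For (P2), let $u$ be a box with $|u|\ge1$ and bridge $[x,y]$, where the vertices $x,y$ are viewed as elements of $F_N$. The reduced word $z=x^{-1}y$ can be read on a line of $\Lambda$. Choose a letter $\alpha$ such that $z\alpha$ is cyclically reduced, and let $\gamma_u:=xz\alpha x^{-1}$. Then $d(\gamma_ux,y)=1$ and $\ell(\gamma_u)=|u|+1$. If a word of length $k$ can be read on no line of $\Lambda$, then each of its occurrences in the cyclic word $z\alpha$ contains the last letter, so there are at most $k$ of them. Hence any limit of $\gamma_u/\ell(\gamma_u)$ as $|u|\to\infty$ gives zero mass to the cylinder of that word. Such a limit is therefore supported in $\Lambda$.

For (P3), let $\eta\in\K$ satisfy $\langle T_{f_1}^+,\eta\rangle=0$, and apply Theorem \ref{dual} to $f_1$. Since the axis of $\beta$ is not in $\Lambda$, the current $\eta$ is a multiple of $\eta^-$ in both cases. So $f_1$ contracts $\eta$, and $\eta$ is not a combination of $\eta^+$ and $\beta$. Theorem \ref{dual} then gives $\langle T_{f_1}^-,\eta\rangle>0$. Now $[T_{f_2}^+f_1^{-k}]\to[T_{f_1}^-]$, so for large $k$,
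$$\lambda_-^k\langle T_{f_2}^+,\eta\rangle=\langle T_{f_2}^+f_1^{-k},\eta\rangle>0.$$
This proves (P3).

For the left action $\Phi X:=X\Phi^{-1}$, the Lipschitz distance from $X$ to $\Phi X$ is $\log\|\Phi^{-1}\|$. So $L$ is the drift, and the first condition in \eqref{moment} holds. The second follows because the Lipschitz metric is symmetric up to a multiplicative constant on the thick part \cite{AKB12}. Finally, the supremum defining $\|g\|$ is always attained in a fixed finite set of primitive elements \cite{FM11}. For fully irreducible $g$, the number $\lambda(g)$ is thus the common growth rate of primitive classes, which is the stretching factor. Theorem \ref{gen} concludes the proof.
\end{proof}

\end{document}
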